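\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=3cm]{geometry}

\newcommand{\I}{\mathcal{I}}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\Span}{span}

\newtheorem{pr}{Proposition}
\newtheorem*{thm}{Theorem}

\numberwithin{equation}{section}

\begin{document}

\title{The four characterizations of the Heun-Hahn operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Vinet and Zhedanov that characterizes the Heun operator of Hahn type in four ways. Tridiagonality in the Pochhammer basis is obtained by counting zeros. Bilinearity in the Hahn bispectral operators is reduced to a divisibility condition by means of one commutator. No matrix element in a polynomial basis is computed and no parametrizations are matched. The case of prescribed Hahn parameters is also treated, and the exceptional operators are identified.
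\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to simplify the proof of the main result of Vinet and Zhedanov \cite{VZ}. This result says that four requirements on a second order difference operator on a finite uniform grid lead generically to the same object, the Heun-Hahn operator. They are: to raise the degree of polynomials by one, to be tridiagonal on the Pochhammer polynomials, to be tridiagonal on the Hahn polynomials, and to be bilinear in the two operators of the Hahn bispectral problem.

The model for this statement is the differential Heun operator, which Gr\"unbaum, Vinet and Zhedanov expressed bilinearly in terms of the hypergeometric operator and the variable \cite{GVZ1}. The same authors then attached such an algebraic Heun operator to every bispectral pair \cite{GVZ2}. In finite dimensions, Nomura and Terwilliger had shown earlier that the bilinear operators are the only ones that are tridiagonal in both eigenbases of a given Leonard pair \cite{NT}.

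The proof in \cite{VZ} proceeds through explicit formulas. A seven-parameter family of operators is derived. Its leading term on each monomial and its three matrix elements in the Pochhammer basis are calculated. The bilinear operator is then expanded, and its seven parameters are compared with those of the family. The survey \cite{BVZ} follows the same route from degree raising to bilinearity, as do the treatments of the exponential and Racah grids in \cite{BaVZ} and \cite{BCTVZ}.

These calculations can be replaced by two observations. First, a three-point operator destroys at most one of the zeros $0,1,\dots,n-1$ of a Pochhammer polynomial, and together with a bound on the degree this already forces tridiagonality. Second, the forward and backward halves of the Hahn operator are themselves bilinear operators, so that a degree raising operator is bilinear as soon as its coefficients are divisible by those of the Hahn operator. This second observation also proves that the Hahn parameters can be recovered from the operator, a point which is asserted in \cite{VZ} and which has exceptions. We keep from \cite{VZ} the test on polynomials of degree at most two and the one-line passage from bilinearity to tridiagonality in the Hahn basis. The only results used without proof are the difference equation, the recurrence relation and the orthogonality of the Hahn polynomials.

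The paper is organized in the following way. Section 2 fixes the notation and states the theorem. The characterization of \cite{VZ} is proved in Sections 3 and 4. Section 5 gives a short proof of the sharper statement in which the Hahn parameters are prescribed. Section 6 discusses the hypotheses, and Section 7 concludes.

\section{Basic definitions and the four properties}

Let $N\ge 1$ and let $V$ be the space of complex functions on the grid $x=0,1,\dots,N$. Denote by $\Pi_n\subseteq V$ the space of restrictions of polynomials of degree at most $n$. We put
\[
T^{\pm}f(x)=f(x\pm1),\qquad \Delta=T^+-\I,\qquad \nabla=\I-T^- .
\]
A second order difference operator on the grid is an operator on $V$ of the form
\begin{equation}\label{W}
W=A_1(x)T^++A_2(x)T^-+A_0(x)\I,\qquad A_1(N)=A_2(0)=0,
\end{equation}
with otherwise arbitrary $A_i\in V$. It is tridiagonal in a basis $e_0,\dots,e_N$ of $V$ if each $We_n$ is a combination of $e_{n-1},e_n,e_{n+1}$, where $e_{-1}=e_{N+1}=0$. The Pochhammer basis consists of the polynomials
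\[
\vphi_n(x)=(-1)^n(-x)_n=x(x-1)\cdots(x-n+1),\qquad n=0,1,\dots,N.
\]
The next one, $\vphi_{N+1}$, vanishes on the grid.

For complex $\alpha,\beta$, the Hahn bispectral operators are
\begin{equation}\label{XY}
X=x,\qquad Y=B(x)\Delta-D(x)\nabla,
\end{equation}
where
\begin{equation}\label{BD}
B(x)=(x-N)(x+\alpha+1),\qquad D(x)=x(x-\beta-N-1).
\end{equation}
The monic Hahn polynomials
\[
P_n(x)=\sum_{k=0}^n\binom nk\frac{(\alpha+k+1)_{n-k}\,(k-N)_{n-k}}{(n+k+\alpha+\beta+1)_{n-k}}\,\vphi_k(x),\qquad n=0,1,\dots,N,
\]
are defined when
\begin{equation}\label{exist}
\alpha+\beta\notin\{-2,-3,\dots,-2N\}.
\end{equation}
They form a basis of $V$ in which $Y$ is diagonal (the difference equation) and $X$ is tridiagonal (the recurrence relation). Their orthogonality to $P_0=1$ reads
\begin{equation}\label{orth}
\sum_{x=0}^N w(x)P_n(x)=0\quad(1\le n\le N),\qquad w(x)=\frac{(\alpha+1)_x\,(\beta+1)_{N-x}}{x!\,(N-x)!}.
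\end{equation}
These three facts are found in \cite[Section 9.5]{KLS} for $\alpha,\beta>-1$. Being rational identities in $\alpha,\beta$, they hold whenever \eqref{exist} does.

We are concerned with the following properties of the operator \eqref{W}.

\medskip

{\bf (i)} $W\Pi_n\subseteq\Pi_{n+1}$ for $n=0,1,\dots,N$.

\smallskip

{\bf (ii)} $W$ is tridiagonal in the Pochhammer basis.

\smallskip

{\bf (iii)} $W$ is tridiagonal in the Hahn basis with parameters $\alpha,\beta$.

\smallskip

{\bf (iv)} $W=\tau_1XY+\tau_2YX+\tau_3X+\tau_4Y+\tau_0\I$ for some constants $\tau_i$, where $Y$ has parameters $\alpha,\beta$.

\begin{thm}
{\rm (a)} Properties {\rm (i)} and {\rm (ii)} are equivalent, and each of {\rm (iii)}, {\rm (iv)} implies them. They hold if and only if the coefficients of $W$ can be written as
\begin{equation}\label{seven}
\begin{gathered}
A_1=(x-N)(\kappa x^2+\mu_1x+\mu_0),\qquad A_2=x(\kappa x^2+\nu_1x+\nu_0),\\
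A_0=-A_1-A_2+r_1x+r_0 .
\end{gathered}
\end{equation}

{\rm (b)} Conversely, let $W$ be given by \eqref{seven} with $\kappa\ne0$ or, more generally, with neither $A_1$ nor $A_2$ of degree exactly one. Then $\alpha,\beta$ can be chosen so that $B$ divides $A_1$ and $D$ divides $A_2$. For every such choice $W$ has property {\rm (iv)}, and it has property {\rm (iii)} whenever the Hahn basis is defined, that is, under \eqref{exist}.

{\rm (c)} Suppose that \eqref{exist} holds and that $w$ has no zero on the grid, that is,
\begin{equation}\label{nondeg}
\alpha,\beta\notin\{-1,-2,\dots,-N\}.
\end{equation}
Then {\rm (iii)} and {\rm (iv)} are equivalent for these fixed values of $\alpha,\beta$.
\end{thm}

Parts (a) and (b) are the characterization of \cite{VZ}, where the generic case $\kappa\neq0$ is considered. Part (c) is the Hahn case of the theorem of \cite{NT}. We shall see in Section 6 that the two provisos in (b) cannot be dropped.

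\section{The degree raising property and the Pochhammer basis}

We first show that (i) implies (ii). Nothing needs to be known about the coefficients for this. For $n=0$ we have $W\vphi_0\in\Pi_1=\Span\{\vphi_0,\vphi_1\}$. Let $1\le n\le N$. The value of $W\vphi_n$ at a point involves only the values of $\vphi_n$ at that point and at its neighbours in the grid. Since $\vphi_n$ vanishes at $0,\dots,n-1$, the function $W\vphi_n$ vanishes at $0,\dots,n-2$. By (i) it is given by a polynomial of degree at most $n+1$, and therefore
\[
W\vphi_n=\vphi_{n-1}\,q,\qquad \deg q\le2 .
\]
Such products are exactly the combinations of $\vphi_{n-1},\vphi_n,\vphi_{n+1}$, which gives (ii). Conversely, each of (ii) and (iii) implies (i), because the first $n+1$ elements of either basis span $\Pi_n$.

To find the coefficients, we use $\Delta\nabla=\Delta-\nabla$ to put $W$ in the form that is customary for difference equations of hypergeometric type \cite{NSU}:
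\begin{equation}\label{normal}
W=A_1\Delta-A_2\nabla+\pi_1=\pi_3\,\Delta\nabla+\pi_2\,\Delta+\pi_1,
\end{equation}
where $\pi_3=A_2$, $\pi_2=A_1-A_2$ and $\pi_1=A_0+A_1+A_2$. On polynomials, $\Delta$ and $\nabla$ lower the degree by one. Hence (i) holds if $\pi_k\in\Pi_k$ for $k=1,2,3$. The converse is read off successively from
\begin{equation}\label{test}
W1=\pi_1,\qquad Wx=\pi_2+x\pi_1,\qquad W\vphi_2=2\pi_3+2x\pi_2+\vphi_2\pi_1 .
\end{equation}
Thus (i) means that $A_1,A_2$ are given by polynomials of degree at most three with the same coefficient $\kappa$ of $x^3$, and that $\pi_1\in\Pi_1$. Since $A_1(N)=A_2(0)=0$, this is \eqref{seven}. We have obtained

\begin{pr}\label{p1}
Properties {\rm (i)} and {\rm (ii)} are both equivalent to \eqref{seven}, and they follow from {\rm (iii)}.
\end{pr}

\section{The algebraic Heun operator and divisibility}

Fix any $\alpha,\beta$. From $[T^\pm,X]=\pm T^\pm$ we get
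\begin{equation}\label{comm}
[Y,X]=BT^+-DT^-=B\Delta+D\nabla+(B-D).
\end{equation}
The last term is a combination of $\I$ and $X$, because $B$ and $D$ are monic quadratics. Up to this term, $[Y,X]$ and $Y$ are the sum and the difference of $B\Delta$ and $D\nabla$. Consequently
\[
\Span\{\I,\,X,\,XY,\,Y,\,YX\}=\Span\{\I,\,X,\,XY,\,B\Delta,\,D\nabla\}.
\]
The operators with property (iv) are therefore exactly the operators
\begin{equation}\label{factor}
W=(\kappa x+a)B(x)\,\Delta-(\kappa x+b)D(x)\,\nabla+\pi_1(x),
\end{equation}
with arbitrary constants $\kappa,a,b$ and arbitrary $\pi_1\in\Pi_1$. In other words, we have

\begin{pr}\label{p2}
The operator $W$ has property {\rm (iv)} if and only if it has the form \eqref{seven} with $A_1$ divisible by $B$ and $A_2$ divisible by $D$.
\end{pr}

Together with Proposition \ref{p1}, this proves part (a) of the theorem.

Under the hypothesis of part (b), neither $A_1/(x-N)$ nor $A_2/x$ is a nonzero constant, so each has a complex root. Call these roots $-\alpha-1$ and $\beta+N+1$ respectively. Then $B$ divides $A_1$ and $D$ divides $A_2$, and Proposition \ref{p2} gives (iv). Finally, (iv) implies (iii) under \eqref{exist}, since in the Hahn basis $Y$ is diagonal and $X$ is tridiagonal. This proves part (b) and completes the proof of the characterization of \cite{VZ}.

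\medskip

Let us point out that $B\Delta$ and $D\nabla$ agree, up to sign and to linear functions of $x$, with the operators $W_1$ and $W_2$ of \cite[Section 6]{VZ}. They are met there after the characterization, as the special bilinear operators that realize the Racah algebra. Here they serve as a basis from the start. A formula similar to \eqref{factor} appears for the Racah grid in \cite[Section 3]{BCTVZ}, where it is followed by a matching of parameters.

\section{Tridiagonality in a prescribed Hahn basis}

We turn to part (c) and fix $\alpha,\beta$ subject to \eqref{exist} and \eqref{nondeg}. The operators with property (iii) form a linear space, which contains those with property (iv). Following \cite{NT}, we compare dimensions after showing that an operator with property (iii) is determined by its values on two vectors. In \cite{NT} this is done, for all Leonard pairs, with an antiautomorphism and a minimal counterexample. Here it follows directly from \eqref{normal}.

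Suppose that $W$ has property (iii) and that $W1=Wx=0$. By \eqref{test}, $W=\pi_3\Delta\nabla$. No $WP_n$ has a component along $P_0$: this holds by hypothesis for $n=0,1$ and by (iii) for $n\ge2$. It follows from \eqref{orth} that, for every polynomial $f$,
\[
\sum_{x=0}^Nw(x)\,\pi_3(x)\,(\Delta\nabla f)(x)=\sum_{x=0}^Nw(x)\,(Wf)(x)=0 .
\]
Now $\Delta\nabla$ maps $\mathbb{C}[x]$ onto itself, so the values of $\Delta\nabla f$ on the grid are arbitrary. Hence $w\pi_3=0$ on the grid, and $W=0$.

The map $W\mapsto(W1,Wx)$ thus embeds the space of operators with property (iii) in $\Pi_1\oplus\Pi_2$. The dimension of this space is at most five, and at most four if $N=1$.

The operators \eqref{factor} attain these bounds. Indeed, by \eqref{nondeg}, $B$ has no zero among $0,\dots,N-1$ and $D$ has none among $1,\dots,N$. Suppose that \eqref{factor} is the zero operator on $V$. If $N\ge2$, then $A_1(0)=A_1(1)=0$ gives $\kappa=a=0$. Next $A_2(1)=0$ gives $b=0$, and then $\pi_1=0$. If $N=1$, we take $\kappa=0$ from the outset, and $A_1(0)=A_2(1)=0$ shows in the same way that the four remaining operators are independent. The two spaces therefore coincide, and we arrive at

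\begin{pr}\label{p3}
Under \eqref{exist} and \eqref{nondeg}, properties {\rm (iii)} and {\rm (iv)} are equivalent for the same $\alpha,\beta$.
\end{pr}

The theorem is now proved in full.

\section{Remarks on the hypotheses}

Both provisos in part (b) are needed. Let $N\ge3$, so that the polynomials in \eqref{seven} are determined by their values on the grid. If $A_1$ or $A_2$ has degree exactly one, it has no quadratic factor, and by Proposition \ref{p2} property (iv) fails for all $\alpha,\beta$. These are thus precisely the operators that have properties (i) and (ii) without being bilinear. The simplest is $x\nabla$. For the second proviso, take
\[
A_1=(x-N)(x-c)^2,\qquad A_2=x(x-c)^2
\]
in \eqref{seven}. This operator is bilinear only for $\alpha=-c-1$ and $\beta=c-N-1$, and then $\alpha+\beta=-N-2$ violates \eqref{exist}. By Proposition \ref{p3}, it is not tridiagonal in any Hahn basis with nonvanishing weight.

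In (i) the degree is raised by at most one. This is the meaning required for the equivalence with (ii), since a tridiagonal matrix may have zero entries. If $p_k$ is the coefficient of $x^k$ in $\pi_k$, then \eqref{normal} shows that the coefficient of $x^{n+1}$ in $Wx^n$ is $n(n-1)p_3+np_2+p_1$. For generic parameters the degree is therefore raised by exactly one.

One may also regard $x$ as a complex variable and (i)--(iv) as statements about polynomials, keeping the conditions $A_1(N)=A_2(0)=0$ and setting $P_{N+1}=\vphi_{N+1}$. Parts (a) and (b) then hold with the same proofs. One has only to add that the three-term relation for $WP_n$, obtained on the grid, lifts to an identity of polynomials. The difference of its two sides has degree at most $n+1$ and vanishes on the grid, so it is zero for $n<N$ and a multiple of $P_{N+1}$ for $n=N$.

\section{Conclusion}

The four characterizations of the Heun-Hahn operator have been derived from a count of zeros, the form \eqref{normal} and the commutator \eqref{comm}. The Hahn parameters turn out to be given by roots of the coefficients $A_1$ and $A_2$. As there are generically two choices for each root, a generic Heun-Hahn operator is tridiagonal in four Hahn bases. We have not revisited the cubic algebra and the biorthogonal rational functions that are also studied in \cite{VZ}.

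The proof that (i) and (ii) are equivalent makes no use of the spacing of the grid, and applies to the Newton basis of any finite sequence of distinct nodes. It would be of interest to see how far the divisibility argument shortens the corresponding analyses of \cite{BaVZ} and \cite{BCTVZ}.

\section*{Acknowledgment}

The idea used in Section 3, of combining a condition on the degree with a condition on the zeros, is borrowed from the split decomposition of a Leonard pair \cite{Ter}, where it is applied to the two operators of the pair.

\end{document}
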